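\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\F{{\mathcal{F}}}
\def\V{{\mathcal{V}}}
\def\MR{{M_{\R}}}
\def\NR{{N_{\R}}}
\def\pos{{\rm pos}}
\def\inn{{\rm int}}
\def\codim{{\rm codim}}

\numberwithin{equation}{section}

\begin{document}

\title{A linear bound on the Picard number of toric Fano manifolds in terms of the codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}
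\maketitle

\begin{abstract}
Minimal rational curves on a toric Fano manifold correspond to primitive collections with sum zero.
Beheshti and Wormleighton showed that the Picard number is bounded by some function of the codegree $c$ of such curves,
and conjectured the bound $2c+2$. We prove that the optimal function is linear: for $c \geq 1$ it lies between $2c+1$ and $4c$.
The bound $2c+2$ itself is proven if the pseudo-index is at least two, or if the vertices of the Fano polytope sum to zero.
As applications we verify the conjecture of Chen, Fu and Hwang in all dimensions $d \geq 7c$, and show that an invariant subvariety
of codimension $m$ lowers the Picard number by at most $3m$, which is sharp.
\end{abstract}

\section*{Introduction}

A $d$-dimensional toric Fano manifold $X$ is determined by a {\em smooth Fano polytope} $P$, that is, a lattice polytope around
the origin whose facets are spanned by lattice bases. The Picard number $\rho_X$ is the number of vertices of $P$ minus $d$.
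Casagrande proved in \cite{Cas06} that $\rho_X \leq 2d$. He and Nill have recently extended this inequality to all
Gorenstein toric Fano varieties \cite{HN26}.

Much smaller bounds are expected when $X$ is covered by minimal rational curves of high degree.
By Chen, Fu and Hwang \cite{CFH14}, the minimal components of anticanonical degree $q+1$ in the space of rational curves on $X$
correspond to the primitive collections $\{x_0, \ldots, x_q\}$ of $P$ with $x_0 + \cdots + x_q = 0$.
They conjectured that in this situation, for $d \geq 3$,
\begin{equation}
\rho_X \cdot q \leq \frac{d(d+1)}{2}, \tag{CFH}
\end{equation}
and checked this for $d \leq 4$. Casagrande's inequality implies (CFH) for $q \leq (d+1)/4$.
In \cite{BW22} Beheshti and Wormleighton called $c := d-q$ the {\em codegree} of the component, and proposed as their
{\em strong conjecture} that
\begin{equation}
\rho_X \leq 2c+2. \tag{BW}
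\end{equation}
They proved both conjectures for $c \leq 2$; see \cite{ABC23} for related classification results. For arbitrary $c$ they showed that
{\em $\rho_X$ is bounded by a constant depending on $c$ only.} Their constant comes from nested recursions, involving cones
of dimension up to $c\,2^c$. To our knowledge not even a polynomial bound has been available.

\smallskip

In this paper we determine the order of growth of the best constant.

\begin{theorem}
Let $X$ be a toric Fano manifold with a minimal component of codegree $c \geq 1$. Then
\[\rho_X \leq 4c,\]
and for each $c$ there are examples with $\rho_X = 2c+1$.
If the pseudo-index of $X$ is at least two, then $\rho_X \leq c+1$. If the vertices of the Fano polytope of $X$ sum to zero,
then $\rho_X \leq 2c+2$.
\label{intro}
\end{theorem}

This follows from the more general Theorems \ref{relative} and \ref{balanced} in section two.
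We do not prove (BW) or (CFH) in full. In the general case our bounds miss both conjectures by a factor of at most two.

Our starting point is the key-lemma in Nill's classification of pseudo-symmetric simplicial reflexive polytopes
\cite[Lemma 3.1]{Nil06}, which builds on \cite[Lemma 5.5]{Nil05}. It says that the normals of two adjacent facets differ by a multiple of a
dual basis vector, so that integrality forces every vertex at distance one from a facet to lie in a neighbouring facet.
In \cite{Nil06} this is applied to a pair of opposite facets. We have no symmetry at our disposal.
Instead we apply the same formula at each step of a walk through the fan, and then average over the facet where the walk starts.
The walk can be seen as a combinatorial form of degenerating a rational curve into invariant curves.
Averaging over facet normals is the idea behind Casagrande's theorem \cite{Cas06}. Steinitz's theorem, which we also need,
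was used for bounding Picard numbers before, e.g., in \cite{Nil05,HN26}.

\smallskip

We give the following applications:

\begin{itemize}
\item (CFH) holds whenever $d \geq 7c$, and whenever the pseudo-index is at least two. One always has $\rho_X \cdot q \leq d^2$.
\item (BW) holds for symmetric toric Fano manifolds.
\item In a toric fibration of $X$ over a base of dimension $c \geq 1$, the Picard numbers of $X$ and of the general fibre differ by less than $4c$.
\item An invariant subvariety $Y \subseteq X$ of codimension $m$ satisfies $\rho_X - \rho_Y \leq 3m$, and this is optimal for every $m$.
\end{itemize}

For divisors the last statement is a theorem of Casagrande \cite{Cas03}.

\smallskip

Section one collects notation and known facts. Section two states the main theorems, section three proves them, and
section four is devoted to the applications.

\section{Basic notions and preliminary results}

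\subsection*{The notation}

We use the following conventions throughout.

\begin{itemize}
\item $M \cong \Z^d$ is a lattice with dual lattice $N$ and pairing $\pro{\cdot}{\cdot}$. The associated real vector spaces are $\MR$ and $\NR$.
For $S \subseteq \MR$ we write $\pos(S)$ for the convex cone generated by $S$.
\item $P \subseteq \MR$ is a $d$-dimensional {\em smooth Fano polytope}: $0$ is an interior point, and the vertices of each facet are a basis of $M$.
Its vertex set is $\V(P)$ and its set of facets is $\F(P)$.
\item The cones over the proper faces of $P$, together with $\{0\}$, form a complete fan $\Sigma_P$. Its cones of dimension $d-1$ are called {\em walls}.
The toric Fano manifold $X = X(\Sigma_P)$ has Picard number $\rho(P) := \abs{\V(P)} - d$.
\item The {\em inner normal} $\eta_F \in N$ of a facet $F$ takes the value $-1$ on $F$. The {\em height} of a vertex $v$ over $F$ is
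\[h_F(v) := \pro{\eta_F}{v} + 1.\]
This is a non-negative integer, and it vanishes exactly for $v \in F$.
\end{itemize}

\subsection*{Neighbouring facets}

Let $F \in \F(P)$ and $e \in \V(F)$. We write $e^*$, or $e^*_F$, for the element of the dual basis of $\V(F)$ that belongs to $e$.
Hence $\eta_F = - \sum_{e \in \V(F)} e^*$. Exactly one facet $F^e \not= F$ contains $\V(F) \setminus \{e\}$. Its remaining vertex is denoted by $v^e$.

Since $\V(F^e)$ is a lattice basis and $v^e$ lies on the other side of the common wall, we have $\pro{e^*}{v^e} = -1$.
The difference $\eta_{F^e} - \eta_F$ vanishes on the wall. Evaluating it at $v^e$ gives
\begin{equation}
\eta_{F^e} = \eta_F + \ell(F,e)\, e^*, \qquad \text{where } \ell(F,e) := h_F(v^e) \geq 1.
\label{cross}
\end{equation}
The integer $\ell(F,e)$ is the anticanonical degree of the invariant curve associated to the wall. We put
\[\iota := \min \{\ell(F,e) \,:\, F \in \F(P),\ e \in \V(F)\}.\]
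Every curve on $X$ is numerically equivalent to a sum of invariant curves, so $\iota$ is the {\em pseudo-index} of $X$.

The next lemma is essentially the smooth case of \cite[Lemma 5.5]{Nil05}; compare \cite[Lemma 3.1]{Nil06}.

\begin{lemma}
Let $F \in \F(P)$, let $v \in \V(P)$ with $v \notin F$, and set
\[I_F(v) := \{e \in \V(F) \,:\, \pro{e^*}{v} < 0\}.\]
Then $I_F(v) \not= \emptyset$ and $h_F(v) \geq \iota$.

If $h_F(v) = 1$, then $v = v^e$ for all $e \in I_F(v)$, and there is a relation
\begin{equation}
v + \sum_{e \in I_F(v)} e \; = \sum_{y \in \V(F) \setminus I_F(v)} \alpha_y\, y
\label{degone}
\end{equation}
with integers $\alpha_y \geq 0$ whose sum is $\abs{I_F(v)}$. In particular, distinct vertices of height one over $F$ have disjoint sets $I_F(v)$.
\label{level}
\end{lemma}

\begin{proof}
The set $I_F(v)$ is non-empty because $v \notin \pos(F)$. For $e \in I_F(v)$, equation (\ref{cross}) gives
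\[0 \leq h_{F^e}(v) = h_F(v) + \ell(F,e) \pro{e^*}{v} \leq h_F(v) - \iota.\]
If $h_F(v) = 1$, this forces $\pro{e^*}{v} = -1$ and $h_{F^e}(v) = 0$, so $v = v^e$. In this case $\pro{\eta_F}{v} = 0$,
so the coordinates of $v$ in the basis $\V(F)$ add up to zero. This is (\ref{degone}).
\end{proof}

The following identity appears in \cite{Cas06}. We include a short argument.

\begin{lemma}
We have $\sum_{F \in \F(P)} \eta_F = 0$. Hence for each $v \in \V(P)$ the mean value of $h_F(v)$ over all facets $F$ is $1$.
\label{mean}
\end{lemma}

\begin{proof}
The sum equals $- \sum e^*_F$, taken over all pairs $(F,e)$ with $e \in \V(F)$. The map $(F,e) \mapsto (F^e,v^e)$ is an involution on these pairs,
and $(v^e)^*_{F^e} = - e^*_F$. So all terms cancel.
\end{proof}

\subsection*{Fibre subspaces and minimal components}

\begin{definition}
A linear subspace $L \subseteq \MR$ with $0 < \dim(L) < d$ is called a {\em fibre subspace} of $P$, if it is a union of cones of $\Sigma_P$.
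\end{definition}

The cones in a fibre subspace $L$ form a complete fan in $L$. Its maximal cones are spanned by faces $G$ of $P$ with $\dim(L)$ vertices.
Each $\V(G)$ is part of a basis of $M$, so it is a basis of $L \cap M$. Therefore $Q := P \cap L$ is a smooth Fano polytope in $L$.
Its facets are these faces $G$, and $\V(Q) = \V(P) \cap L$. If $L$ has codimension $c$, we get
\begin{equation}
\rho(P) - \rho(Q) = \abs{\V(P) \setminus L} - c.
\label{rho}
\end{equation}

\begin{definition}
A set of vertices is a {\em primitive collection} \cite{Bat91}, if it is minimal among the sets of vertices that do not span a cone of $\Sigma_P$.
A primitive collection $\{x_0, \ldots, x_q\}$ is {\em centred}, if $x_0 + \cdots + x_q = 0$. Its {\em codegree} is $d-q$.
\end{definition}

By \cite[Prop. 3.2]{CFH14} the centred primitive collections with $q+1$ elements are in bijection with the minimal components of degree $q+1$ on $X$.

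Let $L$ be the linear span of a centred primitive collection of codegree $c \geq 1$. Every point of $L$ is a non-negative combination of $q$ of the $x_i$.
So $L$ is a fibre subspace of codimension $c$. Here $Q$ is the simplex with vertices $x_0, \ldots, x_q$, and $\rho(Q) = 1$.

\subsection*{Positive spanning sets}

We need the classical theorem of Steinitz (see, e.g., \cite{Dav54}):

\begin{theorem}
Any finite set $S \subseteq \R^c$ with $\pos(S) = \R^c$ has a subset $S'$ with $\pos(S') = \R^c$ and $\abs{S'} \leq 2c$.
\label{steinitz}
\end{theorem}

\section{The main theorems}

The first theorem applies to all fibre subspaces. The second one uses the special shape of a centred primitive collection.

\subsection*{The Picard number relative to a fibre subspace}

\begin{theorem}
Let $L$ be a fibre subspace of $P$ of codimension $c$, and $Q = P \cap L$.
\begin{itemize}
\item We have $\rho(P) - \rho(Q) \leq 4c-1$.
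\item We have $(\iota - 1)(\rho(P) - \rho(Q)) \leq c$.
\end{itemize}
\label{relative}
\end{theorem}

The second point is a relative form of the generalized Mukai inequality $(\iota-1) \rho(P) \leq d$, which is due to Casagrande \cite{Cas06} in the toric case.
It is an equality for the fibres of the projections of a power of $\PP^{\iota-1}$ onto some of its factors.

For a centred primitive collection we have $\rho(Q) = 1$. This gives:

\begin{corollary}
If $P$ has a centred primitive collection of codegree $c \geq 1$, then $\rho(P) \leq 4c$. If moreover $\iota \geq 2$, then
$\rho(P) \leq 1 + c/(\iota-1) \leq c+1$.
\label{codeg}
\end{corollary}

\begin{example}
Let $S_3$ be the blow-up of $\PP^2$ in three invariant points. Its Fano polytope is a hexagon, and its Picard number is $4$. Let $q \geq 2$.

For even $c$ the product $\PP^q \times (S_3)^{c/2}$ has a minimal component of codegree $c$ and Picard number $2c+1$.
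For odd $c$ the same holds for $Y \times (S_3)^{(c-1)/2}$. Here $Y$ is the blow-up of $\PP^q \times \PP^1$ along $\PP^{q-1} \times \{0\}$,
which is Fano of Picard number $3$, see \cite[Prop. 3.8]{CFH14}.
So the largest Picard number in codegree $c$ lies between $2c+1$ and $4c$.

A line through two opposite vertices of the hexagon is a fibre subspace with $c=1$ and $\rho(P) - \rho(Q) = 3$.
Thus the first point of Theorem \ref{relative} is sharp for $c=1$. Products show that $4c-1$ can never be replaced by a number below $3c$.
\label{examples}
\end{example}

\subsection*{The strong conjecture and the vertex sum}

Let $s_P$ denote the sum of all vertices of $P$. The next result bounds a possible failure of (BW) by the size of $s_P$ modulo $L$.

\begin{theorem}
Let $L$ be the span of a centred primitive collection of $P$ of codegree $c \geq 1$. Let $\delta \geq 0$ be an integer with $-s_P \in \delta P + L$. Then
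\[\rho(P) \leq 2c + 2 + \delta.\]
In particular, {\rm (BW)} holds if $s_P \in L$.
\label{balanced}
\end{theorem}

Equality holds for the powers of $S_3$, where $q=1$ and $s_P = 0$.
Theorem \ref{intro} is the combination of Corollary \ref{codeg}, Example \ref{examples} and Theorem \ref{balanced}.

\section{Proof of the main theorems}

The proof of Theorem \ref{relative} has two parts. First, each vertex lies in many facets. Second, an average facet has few vertices outside of $L$.

\subsection*{Counting facets}

For $v \in \V(P)$ let
\[p(v) := \frac{\abs{\{F \in \F(P) \,:\, v \in F\}}}{\abs{\F(P)}}.\]
So for $S \subseteq \V(P)$ the mean value of $\abs{S \cap F}$ over all facets $F$ is $\sum_{v \in S} p(v)$.

\begin{lemma}
Every vertex $v$ of $P$ satisfies $p(v) \geq 1/3$ and $p(v) \geq 1 - 1/\iota$.
\label{third}
\end{lemma}

\begin{proof}
Write $p = p(v)$. By Lemmas \ref{mean} and \ref{level} we have $1 \geq \iota (1-p)$, which is the second claim.

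Let $r$ be the proportion of facets $F$ with $h_F(v) = 1$. For such an $F$, Lemma \ref{level} provides $e \in \V(F)$ with $v = v^e$.
Then $G := F^e$ contains $v$, and $F = G^v$. So all these facets are in the image of the map $G \mapsto G^v$, which is defined on the facets containing $v$.
This shows $r \leq p$. Now Lemma \ref{mean} gives
\[1 \geq r + 2(1-p-r) = 2 - 2p - r \geq 2 - 3p. \qedhere\]
\end{proof}

\subsection*{The key-lemma}

For a facet $F$ and a set $R \subseteq \V(P)$ we consider the open set
\[U(F,R) := \inn(\pos(F)) + \pos(R) \subseteq \MR.\]

\begin{lemma}
Let $F, F' \in \F(P)$ and $R \subseteq \V(P)$. If $U(F,R)$ meets $\pos(F')$, then
\[\sum_{v \in R} h_F(v) \;\geq\; \iota \cdot \abs{(\V(F') \cup R) \setminus \V(F)}.\]
\label{walk}
\end{lemma}

\begin{proof}
Being open, $U(F,R)$ also meets the interior of $\pos(F')$. So we can number $R = \{v_1, \ldots, v_k\}$ and find
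$w \in \inn(\pos(F))$ and $0 = \lambda_0 \leq \lambda_1 \leq \cdots \leq \lambda_k$ with
\[w + \lambda_1 v_1 + \cdots + \lambda_k v_k \in \inn(\pos(F')).\]
We proceed in four steps.

\begin{enumerate}
\item Put $\theta_j := v_j + \cdots + v_k \in M$. Define
\[w_0 := w, \qquad w_j := w_{j-1} + (\lambda_j - \lambda_{j-1})\, \theta_j \quad \text{for } j = 1, \ldots, k.\]
Then $w_k = w + \sum_j \lambda_j v_j$. We follow the polygonal path with corners $w_0, \ldots, w_k$.

Changing $w$ translates this path. After a small generic change, the endpoints still lie in the interiors of $\pos(F)$ and $\pos(F')$,
no $w_j$ lies in the hyperplane spanned by a wall, and the path avoids all cones of codimension at least two.
Indeed, the last two conditions only exclude points $w$ in finitely many affine hyperplanes.

Let $G_j$ be the facet with $w_j \in \pos(G_j)$, so $G_0 = F$ and $G_k = F'$. Let $t_j$ be the number of walls crossed by the segment from $w_{j-1}$ to $w_j$.

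\item For a facet $G$ set
\[H_j(G) := \sum_{i \geq j} h_G(v_i) = \pro{\eta_G}{\theta_j} + (k-j+1).\]
Suppose that the $j$th segment passes from $\pos(G)$ to $\pos(G^e)$. Along the segment $e^*_G$ changes from positive to negative values.
Hence the integer $\pro{e^*_G}{\theta_j}$ is at most $-1$. By (\ref{cross}),
\[H_j(G^e) = H_j(G) + \ell(G,e) \pro{e^*_G}{\theta_j} \leq H_j(G) - \iota.\]

\item With $H_{k+1} := 0$ the previous step yields
\[H_j(G_{j-1}) \geq \iota\, t_j + H_j(G_j) = \iota\, t_j + h_{G_j}(v_j) + H_{j+1}(G_j).\]
Adding these inequalities for $j = 1, \ldots, k$ we obtain
\begin{equation}
\sum_{v \in R} h_F(v) \;\geq\; \iota \sum_{j=1}^k t_j + \sum_{j=1}^k h_{G_j}(v_j).
\label{total}
\end{equation}

\item Each crossing of a wall brings one vertex into the current facet. Let $E$ be the set of these vertices. Then $\abs{E} \leq \sum_j t_j$,
and $\V(G_j) \subseteq \V(F) \cup E$ for all $j$. In particular $\V(F') \setminus \V(F) \subseteq E$.

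If $v_j \notin \V(F) \cup E$, then $v_j \notin G_j$, and $h_{G_j}(v_j) \geq \iota$ by Lemma \ref{level}.
So every element of $(\V(F') \cup R) \setminus \V(F)$ accounts for at least $\iota$ on the right side of (\ref{total}). \qedhere
\end{enumerate}
\end{proof}

\subsection*{Vertices of a facet outside a fibre subspace}

\begin{proposition}
Let $L$ be a fibre subspace of codimension $c$. Let $R \subseteq \V(P) \setminus L$ satisfy $\pos(R) + L = \MR$, and set
$O := \V(P) \setminus (L \cup R)$.
\begin{itemize}
\item Every facet $F$ satisfies
\begin{equation}
\sum_{v \in R} h_F(v) \;\geq\; \iota \, \bigl(\abs{O \cap F} + \abs{R} - c\bigr).
\label{facetwise}
\end{equation}
\item We have $\sum_{v \in O} p(v) \leq c - (1 - 1/\iota) \abs{R}$.
\item We have $\sum_{v \in O} p(v) < c$.
\end{itemize}
\label{outside}
\end{proposition}

\begin{proof}
Let $Q = P \cap L$. Since $\pos(R) + L = \MR$, the open set $U(F,R)$ meets $L$. So it meets $\pos(G)$ for some facet $G$ of $Q$.
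Choose $F' \in \F(P)$ with $G \subseteq F'$. Then Lemma \ref{walk} applies to $F$, $F'$ and $R$.

The set $(\V(F') \cup R) \setminus \V(F)$ contains the disjoint sets $\V(G) \setminus \V(F)$ and $R \setminus \V(F)$. As $G \subseteq L$ has $d-c$ vertices,
\[\abs{\V(G) \setminus \V(F)} \geq d - c - \abs{\V(F) \cap L} = \abs{O \cap F} + \abs{R \cap F} - c.\]
Adding $\abs{R \setminus \V(F)}$ proves (\ref{facetwise}). By Lemma \ref{mean} the left side of (\ref{facetwise}) has mean value $\abs{R}$.
This gives the second point.

For $\iota \geq 2$ the second point implies the third, since $R \not= \emptyset$. So let $\iota = 1$, and assume that the third point fails.
Then (\ref{facetwise}) is an equality for all facets of $P$.

For each facet $G$ of $Q$ choose a facet $F_G$ of $P$ containing $G$. It has exactly $c$ vertices outside of $L$.
So the equality for $F_G$ reads $\sum_{v \in R} h_{F_G}(v) = \abs{R \setminus \V(F_G)}$. This means that $\pro{\eta_{F_G}}{v} \leq 0$ for all $v \in R$.

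The restriction of $\eta_{F_G}$ to $L$ is the inner normal of $G$. By Lemma \ref{mean}, applied to $Q$, the vector $\xi := \sum_G \eta_{F_G}$ vanishes on $L$.
It is non-positive on $R$, hence on $\pos(R) + L = \MR$. Thus $\xi = 0$ for every choice of the facets $F_G$.
But $c \geq 1$, so each $G$ lies in at least two facets of $P$, and changing a single $F_G$ changes $\xi$. This is a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{relative}}

The images of the vertices of $P$ positively span $\MR/L$. By Theorem \ref{steinitz} there is a set $R \subseteq \V(P) \setminus L$ with
$\pos(R) + L = \MR$ and $\abs{R} \leq 2c$. Let $O$ be as in Proposition \ref{outside}. By (\ref{rho}),
\[\rho(P) - \rho(Q) = \abs{O} + \abs{R} - c.\]

Lemma \ref{third} and the third point of Proposition \ref{outside} give
\[\abs{O} \leq 3 \sum_{v \in O} p(v) < 3c.\]
Hence $\rho(P) - \rho(Q) \leq (3c-1) + 2c - c = 4c-1$.

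Lemma \ref{third} and the second point of Proposition \ref{outside} give
\[(1 - 1/\iota)(\abs{O} + \abs{R}) \leq c.\]
Multiplying by $\iota$ and subtracting $(\iota-1)c$, we get $(\iota-1)(\rho(P) - \rho(Q)) \leq c$. \qed

\subsection*{Proof of Theorem \ref{balanced}}

Let $\{x_0, \ldots, x_q\}$ be the collection. Put $W := \V(P) \setminus L$ and $n := \abs{W}$. By (\ref{rho}) we have $\rho(P) = n - c + 1$.
So we must show $n < 3c + 2 + \delta$.

We say that a facet $F$ has {\em type} $i$, if it contains all $x_j$ with $j \not= i$. There are facets of every type.
A facet $F$ of type $i$ has exactly $c$ vertices in $W$, and $h_F(x_i) = q+1$.

\begin{enumerate}
\item Let $F_0, \ldots, F_q$ be any facets of types $0, \ldots, q$, and let $u$ be the mean of their inner normals.
Then $u$ vanishes on each $x_j$, and $u \geq -1$ on $P$. From $-s_P \in \delta P + L$ we get $\pro{u}{s_P} \leq \delta$.
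The sum of the elements of $W$ is $s_P$. Therefore
\begin{equation}
\sum_{i=0}^q \sum_{v \in W} h_{F_i}(v) = (q+1)\bigl(n + \pro{u}{s_P}\bigr) \leq (q+1)(n+\delta).
\label{upper}
\end{equation}

\item Let $F$ have some type. We call $v \in W$ {\em vertical} for $F$, if $h_F(v) = 1$ and $I_F(v) \subseteq \{x_0, \ldots, x_q\}$.
Let $r(F)$ be the number of vertical vertices, and set
\[D(F) := \sum_{v \in W} \max(h_F(v) - 2, 0).\]
If $v \in W$ has height one and is not vertical, then $I_F(v)$ contains one of the $c$ elements of $W \cap F$.
By the disjointness in Lemma \ref{level}, at most $c + r(F)$ elements of $W$ have height one. Hence
\begin{equation}
\sum_{v \in W} h_F(v) \geq 2(n-c) - (c + r(F)) + D(F).
\label{lower}
\end{equation}

\item Let $A$ be the set of all indices $j$ such that $x_j \in I_F(v)$ for some facet $F$ of some type and some $v$ that is vertical for $F$.
For $j \in A$ let $a_j$ be the least value of $\abs{I_F(v)}$ among such pairs $(F,v)$.

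For a facet $F_i$ of type $i$, the sets $I_{F_i}(v)$ of its vertical vertices are disjoint and do not contain $x_i$.
Giving each element of $I_{F_i}(v)$ the weight $1/\abs{I_{F_i}(v)}$, we see that $r(F_i) \leq \sum_{j \in A \setminus \{i\}} 1/a_j$. So
\begin{equation}
\sum_{i=0}^q r(F_i) \leq q \sum_{j \in A} \frac{1}{a_j}.
\label{vertical}
\end{equation}

\item Now we choose the facets. For $j \notin A$ let $F_j$ be any facet of type $j$.

For $j \in A$ fix a pair $(F,v)$ as in the previous step, with $x_j \in I_F(v)$ and $\abs{I_F(v)} = a_j$.
Let $F_j$ be a facet of type $j$ that does not contain $v$. It exists, because if $G$ has type $j$ and contains $v$, then $G^v$ has type $j$ and does not.

We evaluate $\eta_{F_j}$ on the relation (\ref{degone}) for $(F,v)$. The vertex $x_j$ occurs on its left side only and has height $q+1$ over $F_j$.
All other $x_i$ have height zero. We obtain
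\[\sum_{y \in W \cap F} \alpha_y\, h_{F_j}(y) = h_{F_j}(v) + q \geq q+1.\]
The coefficients $\alpha_y$ in this sum add up to at most $a_j$. So some $y \in W$ has height at least $(q+1)/a_j$ over $F_j$, and
\begin{equation}
D(F_j) \geq \frac{q+1}{a_j} - 2 \qquad \text{for } j \in A.
\label{deep}
\end{equation}
\end{enumerate}

Finally we add up (\ref{lower}) for $F_0, \ldots, F_q$, and insert (\ref{upper}), (\ref{vertical}) and (\ref{deep}). This gives
\[(q+1)(n - 3c - \delta) \leq \sum_{i=0}^q \bigl(r(F_i) - D(F_i)\bigr) \leq \sum_{j \in A} \Bigl(2 - \frac{1}{a_j}\Bigr) < 2(q+1),\]
as required. \qed

\section{Applications}

\subsection*{The conjecture of Chen, Fu and Hwang}

\begin{corollary}
Let $X$ be a $d$-dimensional toric Fano manifold with a minimal component of degree $q+1$ and codegree $c = d-q$.
Then $\rho_X \cdot q \leq d^2$. Moreover, {\rm (CFH)} holds in each of the following cases:
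\begin{itemize}
\item $8c(d-c) \leq d(d+1)$, which is satisfied whenever $d \geq 7c$.
\item The pseudo-index of $X$ is at least two.
\end{itemize}
\end{corollary}

\begin{proof}
For $c=0$ we have $X \cong \PP^d$, and all claims are clear. So let $c \geq 1$. Corollary \ref{codeg} gives
$\rho_X \cdot q \leq 4c(d-c) \leq d^2$. It also gives (CFH) when $8c(d-c) \leq d(d+1)$.
If $d \geq 7c$, then $d^2 - 8cd + 8c^2 = (d-4c)^2 - 8c^2 > 0$, so this condition holds.

If $\iota \geq 2$, then $\rho_X \cdot q \leq (c+1) q \leq (d+1)^2/4 \leq d(d+1)/2$.
\end{proof}

\begin{remark}
Taking Casagrande's inequality into account, a counterexample to (CFH) must have pseudo-index one and satisfy
\[\frac{d+1}{4} < q < \frac{2+\sqrt{2}}{4}\, d.\]
Our arguments do not decide this range.
\end{remark}

\subsection*{Symmetric toric Fano manifolds}

Following Batyrev and Selivanova \cite{BS99}, the manifold $X$ is called {\em symmetric}, if $0$ is the only point of $\MR$ fixed by all lattice automorphisms of $P$.

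\begin{corollary}
Every minimal component of a symmetric toric Fano manifold satisfies {\rm (BW)}.
\end{corollary}

\begin{proof}
The vertex sum $s_P$ is fixed by all automorphisms of $P$, so it is zero. Apply Theorem \ref{balanced} with $\delta = 0$ if $c \geq 1$.
For $c=0$ we have $\rho_X = 1$.
\end{proof}

\subsection*{Toric fibrations}

\begin{corollary}
Let $X$ be a toric Fano manifold of pseudo-index $\iota$. Let $X \to B$ be a surjective toric morphism with connected fibres onto a normal toric variety,
where $0 < \dim(B) < d$. If $Z$ is the general fibre, then
\[\rho_X - \rho_Z \leq 4 \dim(B) - 1 \quad \text{and} \quad (\iota-1)(\rho_X - \rho_Z) \leq \dim(B).\]
\end{corollary}

\begin{proof}
The morphism comes from a surjection of lattices. Let $L \subseteq \MR$ be the kernel of the associated linear map.
Each cone of $\Sigma_P$ is mapped into a strongly convex cone. So a cone lies in $L$ as soon as its relative interior meets $L$.
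Hence $L$ is a fibre subspace of codimension $\dim(B)$, and $Z$ is the toric manifold of $P \cap L$. Now apply Theorem \ref{relative}.
\end{proof}

For fibrations of arbitrary Fano manifolds over $\PP^1$, an inequality of the first kind is given in \cite[Cor. 1.4]{Cas12}.

\subsection*{The Picard number of an invariant subvariety}

Casagrande showed in \cite{Cas03} that $\rho_X - \rho_D \leq 3$ for each invariant prime divisor $D$ of a toric Fano manifold $X$.
The key-lemma gives the sharp extension to all codimensions.

\begin{corollary}
Let $G$ be a proper face of $P$ with $m$ vertices. Then at most $3m$ vertices of $P$ lie in no facet containing $G$.

Equivalently, every irreducible invariant subvariety $Y$ of a toric Fano manifold $X$ satisfies
\[\rho_X - \rho_Y \leq 3\, \codim(Y).\]
Equality is attained in every codimension.
\label{lefschetz}
\end{corollary}

\begin{proof}
Let $W$ be the set of vertices in question, and $R := \V(G)$. The point $g := \sum_{v \in R} v$ lies in the relative interior of $\pos(G)$.
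So the cones over the facets containing $G$ cover a neighbourhood of $g$.

Let $F$ be any facet and $w \in \inn(\pos(F))$. For large $\lambda$ the point $w + \lambda g \in U(F,R)$ therefore lies in $\pos(F')$ for some facet $F' \supseteq G$.
This facet contains no element of $W$. By Lemma \ref{walk},
\[\sum_{v \in R} h_F(v) \geq \abs{\V(F') \setminus \V(F)} = \abs{\V(F) \setminus \V(F')} \geq \abs{W \cap F}.\]
Taking the mean over $F$, and using Lemmas \ref{mean} and \ref{third}, we get
\[m \geq \sum_{v \in W} p(v) \geq \abs{W}/3.\]

The orbit closure $Y$ associated to $G$ has dimension $d-m$, and its fan has $\abs{\V(P)} - m - \abs{W}$ rays. So $\rho_X - \rho_Y = \abs{W}$.
For $X = (S_3)^m$ and a product $Y$ of one invariant curve in each factor, we have $\rho_X = 4m$ and $\rho_Y = m$.
\end{proof}

In particular, the vertex set of a face with $m$ vertices can be completed to a primitive collection by one further vertex in at most $3m$ ways.
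This replaces the recursively defined constant $C_m$ on which the bound in \cite{BW22} rests.

\end{document}
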